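# Worst-Case Guarantees for Conic Relaxations of K-means Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard semidefinite programming (SDP) relaxation of $K$-means clustering is accurate to within an absolute constant. No assumption is made on the data, the dimension or the number of clusters. The worst-case ratio between the optimal clustering cost and the SDP bound lies between $13/6$ and $37/2$. If the clustering may use $O(K)$ clusters, we determine the ratio exactly: it is $2$. A polynomial-time algorithm attains $2+\varepsilon$, and no constant multiple of $K$ clusters attains $2-\varepsilon$. The same threshold holds for the doubly non-negative relaxation of the completely positive reformulation of $K$-means, even after the addition of pair, triangle and higher-order cutting planes.

## 1 Introduction

In $K$-means clustering, data points $x_1,\dots,x_N\in\mathbb R^D$ are to be divided into $K$ groups of small variance. With $d_{ij}=\|x_i-x_j\|^2$, the cost of a group $\mathcal S$ is
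$$
\operatorname{cost}(\mathcal S)=\min_{c\in\mathbb R^D}\sum_{i\in\mathcal S}\|x_i-c\|^2=\frac1{|\mathcal S|}\sum_{\{i,j\}\subseteq\mathcal S}d_{ij},
$$
and the problem reads
$$
Z(K)=\min\Big\{\sum_{k}\operatorname{cost}(\mathcal P_k)\;:\;(\mathcal P_k)\text{ is a partition of }\{1,\dots,N\}\text{ into at most }K\text{ sets}\Big\}.\tag{1}
$$
Problem (1) is NP-hard [2]. Its best-known convex relaxation is the SDP of Peng and Wei [15],
$$
R(K)=\min\Big\{\tfrac12\sum_{i,j}d_{ij}Y_{ij}\;:\;Y\succeq0,\ Y\ge0,\ Y\mathbf e=\mathbf e,\ \operatorname{tr}(Y)=K\Big\}.\tag{2}
$$
Prasad and Hanasusanto [17] reformulated (1) exactly as a generalized completely positive program. From this program they derived SDP relaxations that strengthen (2), together with a rounding scheme that they assessed empirically.

The existing theory of these relaxations concerns structured data. Relaxation (2) is exact when the clusters are well separated [5, 13], and it is nearly exact for Gaussian mixtures whose dimension is much larger than $K$ [6]. Yet it is used on arbitrary data, both to certify heuristic solutions [6] and as the bound in exact solvers [16]. To our knowledge, no constant upper bound on $Z(K)/R(K)$ has been established. The factor $2$ in [15] does not provide one: it compares $Z(K)$ with the exact solution of a projected clustering problem.

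More is known about the linear programming (LP) relaxation with assignment and opening variables. Ahmadian et al. [1] bounded its integrality gap by $6.358$, and Grandoni et al. [10] lowered the bound to $6.13$. These results depend on the constraint that a point is assigned to a center only to the extent that the center is open. The counterpart for (2) would be $Y_{ij}\le Y_{jj}$, which feasible solutions of (2) can violate by an arbitrarily large factor. On the negative side, a gap of about $1.19$ is known for a different SDP with prescribed candidate centers [7].

This paper asks how far the conic bounds can be from $Z(K)$. For $\beta\in\mathbb N$, define
$$
\Gamma(\beta)=\sup\ \frac{Z(\beta K)}{R(K)},
$$
where the supremum ranges over all data sets and all $K$ with $R(K)>0$. Our contributions are the following.

1. We prove that $Z(K)\le\frac{37}{2}R(K)$ for every instance. Equivalently, every feasible solution of (2) is approximated, in the semidefinite order, by a mixture of clusterings. The key step is an inequality that uses positive semidefiniteness in place of the missing constraint $Y_{ij}\le Y_{jj}$.
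2. We show that $K$ clusters of cost at most $32R(K)$ can be found in polynomial time, as can $O(K\varepsilon^{-2}\log(2/\varepsilon))$ clusters of cost at most $(2+\varepsilon)R(K)$.
3. We prove that $\Gamma(\beta)\ge2$ for every $\beta$, and hence that
$$\lim_{\beta\to\infty}\Gamma(\beta)=2.$$
The limit is unchanged if (2) is replaced with any of the SDP relaxations in [17], or strengthened by the cutting planes of [8, 9] of any fixed order.
4. We prove that $\Gamma(1)\ge13/6$. Thus the factor $2$ cannot be attained without additional clusters.

The exact value of $\Gamma(1)$ remains open. Our guarantees are relative to the SDP bound, and they do not improve the best approximation ratio relative to $Z(K)$, which is $3+\ln2+\varepsilon$ [3].

Section 2 proves the key inequality, and Section 3 derives the constant bound from it. Section 4 presents the algorithm. Section 5 constructs the instances behind the lower bounds.

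**Notation:** We write $[N]=\{1,\dots,N\}$ and $a_+=\max\{a,0\}$. The symbols $\mathbb I$ and $\mathbf e$ stand for the identity matrix and the all-ones vector, and $\|\cdot\|$ is the Euclidean or spectral norm. We set
$$
\mathcal Y=\{Y\in\mathbb R^{N\times N}:Y=Y^\top,\ Y\succeq0,\ Y\ge0,\ Y\mathbf e=\mathbf e\},\qquad v(Y)=\tfrac12\sum_{i,j}d_{ij}Y_{ij}.
$$
If $X$ has columns $x_1,\dots,x_N$, then $v(Y)=\operatorname{tr}(X^\top X(\mathbb I-Y))$ for $Y\in\mathcal Y$. Taking a convex combination with $\mathbb I$ shows that $R(K)\le v(Y)$ whenever $Y\in\mathcal Y$ and $\operatorname{tr}(Y)\le K\le N$. Data points may coincide.

## 2 Linear Programming Bounds from Semidefinite Solutions

We first relate (2) to the standard LP relaxation whose candidate centers are the data points,
$$
L(K)=\min\Big\{\sum_{i,j}d_{ij}z_{ij}\;:\;\sum_jz_{ij}=1\ \ \forall i,\quad 0\le z_{ij}\le y_j\ \ \forall i,j,\quad\sum_jy_j\le K\Big\}.\tag{3}
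$$
The dual of (3) maximizes $\sum_i\alpha_i-K\lambda$ subject to $\sum_i(\alpha_i-d_{ij})_+\le\lambda$ for all $j$. For $\sigma\geq 0$, we call a vector $\alpha\in\mathbb R_+^N$ *$\sigma$-regular* if
$$
|\sqrt{\alpha_i}-\sqrt{\alpha_j}|\le\sigma\|x_i-x_j\|\qquad\forall i,j\in[N].
$$
The next theorem turns regular dual solutions of (3) into lower bounds on (2).

**Theorem 1.** *If $Y\in\mathcal Y$ and $\alpha$ is $\sigma$-regular, then*
$$
\sum_i\alpha_i-\sum_jY_{jj}\sum_i(\alpha_i-d_{ij})_+\ \le\ (2+2\sigma+\sigma^2)\,v(Y).\tag{4}
$$

*Proof.* Put $a_{ij}=(\alpha_i-d_{ij})_+$. We symmetrize as in the Schur test. Since $Y\succeq0$ implies $Y_{ij}\le\sqrt{Y_{ii}Y_{jj}}$,
$$
\sum_{i,j}Y_{jj}a_{ij}=\sum_{i,j}\frac{Y_{jj}a_{ij}+Y_{ii}a_{ji}}2\ \ge\ \sum_{i,j}Y_{ij}\sqrt{a_{ij}a_{ji}}.
$$
As $Y$ is doubly stochastic, it suffices to show that
$$
\sqrt{a_{ij}a_{ji}}\ \ge\ \frac{\alpha_i+\alpha_j}2-\Big(1+\sigma+\frac{\sigma^2}2\Big)d_{ij}\qquad\forall i,j\in[N].\tag{5}
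$$
Assume that $\alpha_i\le\alpha_j$, and put $\delta=\|x_i-x_j\|$. If $\alpha_i\le\delta^2$, then $\alpha_j\le(1+\sigma)^2\delta^2$, and the right-hand side of (5) is non-positive.

Otherwise, consider $g(t)=\sqrt{t^2-\delta^2}$, which is increasing and concave on $[\delta,\infty)$. Regularity gives
$$
0\le\sqrt{a_{ji}}-\sqrt{a_{ij}}=g(\sqrt{\alpha_j})-g(\sqrt{\alpha_i})\le g(\delta+\sigma\delta)-g(\delta)=\delta\sqrt{2\sigma+\sigma^2}.
$$
Inequality (5) now follows from the identity $2\sqrt{a_{ij}a_{ji}}=a_{ij}+a_{ji}-(\sqrt{a_{ji}}-\sqrt{a_{ij}})^2$. ∎

The entries of $Y$ need not form a feasible assignment in (3). Nevertheless, its diagonal is always a good opening vector.

**Corollary 1.** *We have $L(K)\le5R(K)$.*

*Proof.* Let $Y$ be optimal in (2), and set $y_j=Y_{jj}$. Let $r_i$ be the smallest radius for which the closed ball around $x_i$ has $y$-mass at least $1$. The triangle inequality gives $|r_i-r_j|\le\|x_i-x_j\|$, so the vector with entries $\alpha_i=r_i^2$ is $1$-regular.

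Set $z_{ij}=y_j$ for the points $x_j$ in the interior of this ball, and complete the unit assignment on its boundary. Then $(z,y)$ is feasible in (3), and
$$
\sum_jd_{ij}z_{ij}=\alpha_i-\sum_jy_j(\alpha_i-d_{ij})_+ .
$$
Sum over $i$ and apply Theorem 1 with $\sigma=1$. ∎

**Remark 1.** If $Y_{ij}\le Y_{jj}$ for all $i,j$, then $Y_{jj}(\alpha_i-d_{ij})_+\ge Y_{ij}(\alpha_i-d_{ij})$. In this case (4) holds with the factor $2$.

## 3 The Integrality Gap for K-means Clustering

Corollary 1 and the LP gap in [1] already give $Z(K)\le32R(K)$. We obtain a better constant, with a self-contained proof, by constructing dual solutions that are $\sigma$-regular for a small $\sigma$.

**Theorem 2.** *For every data set, every $K\in[N]$ and every $Y\in\mathcal Y$ with $\operatorname{tr}(Y)=K$, we have*
$$
Z(K)\le\tfrac{37}2\,v(Y).
$$
*If in addition $Y_{ij}\le Y_{jj}$ for all $i,j$, then $Z(K)\le\frac{25}2v(Y)$.*

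The proof adds the regularity constraint to the dual ascent of Jain and Vazirani [12]. The conflict graph and the sweep that reaches exactly $K$ centers follow Ahmadian et al. [1], and the use of continuity in $\lambda$ goes back to Archer et al. [4]. The averaging in Step 3 is from [10].

Throughout this section, $\sigma=2/5$. For $\lambda>0$, we call $\alpha$ *admissible* if it is $\sigma$-regular and
$$
\sum_l(\alpha_l-d_{lj})_+\le\lambda\qquad\forall j\in[N].\tag{6}
$$
Taking $j=i$ in (6) shows that $\alpha_i\le\lambda$. We call an index $i$ *blocked* if one of the following holds for some $j\in[N]$:

- **(B1)** $d_{ij}\le\alpha_i$ and $\sum_l(\min\{\alpha_l,\alpha_i\}-d_{lj})_+=\lambda$;
- **(B2)** $x_j\ne x_i$ and $\sqrt{\alpha_i}=\sqrt{\alpha_j}+\sigma\|x_i-x_j\|$.

**Lemma 1.** *For every $\lambda>0$ there is exactly one admissible vector $\alpha(\lambda)$ for which all indices are blocked. It depends continuously on $\lambda$.*

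*Proof.* For existence, raise all coordinates from $0$ at unit speed, and freeze each coordinate as soon as its index is blocked. A frozen index stays blocked, because (B1) and (B2) involve only the values $\min\{\alpha_l,\alpha_i\}$. Coinciding points freeze together.

Suppose that the current vector is admissible and that no unfrozen index is blocked. By the failure of (B1), a tight constraint in (6) has no unfrozen $i$ with $d_{ij}\le\alpha_i$. By the failure of (B2), every regularity constraint between a frozen and an unfrozen index is strict. The ascent can therefore continue without losing admissibility. It ends by time $\lambda$.

For uniqueness, let $\alpha\ne\alpha'$ be two such vectors. Let $t$ be the smallest value of $\min\{\alpha_i,\alpha_i'\}$ among the indices where they differ, and assume that $\alpha_i=t<\alpha'_i$. Then $\min\{\alpha_l,t\}=\min\{\alpha'_l,t\}$ for all $l$. If $\alpha$ satisfies (B1) for $i$ and $j$, then $\alpha'$ violates the $j$-th constraint in (6). If $\alpha$ satisfies (B2) for $i$ and $j$, then $\alpha'_j=\alpha_j<t$, and $\alpha'$ is not $\sigma$-regular. Both cases are impossible.

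Finally, admissibility, (B1) and (B2) are closed conditions on $(\lambda,\alpha)$. The map $\alpha(\cdot)$ is thus locally bounded with a closed graph, so it is continuous. ∎

*Proof of Theorem 2.* Let $N_0$ be the number of distinct data points. We may assume that $K<N_0$, since otherwise $Z(K)=0$. Fix $\varepsilon>0$. By Lemma 1, there is a grid $0<\lambda_0<\dots<\lambda_Q$ with
$$
\lambda_0<\sigma^2\min\{d_{ij}:d_{ij}>0\},\qquad\lambda_Q>N\max_{i,j}d_{ij},
$$
such that $\lambda_q-\lambda_{q-1}\le\varepsilon$ and $\|\alpha^q-\alpha^{q-1}\|_\infty\le\varepsilon$ for all $q\in[Q]$, where $\alpha^q=\alpha(\lambda_q)$.

Let $\mathcal U_q$ be the set of pairs $(j,\alpha_i^q)$ such that (B1) holds for $i$ and $j$ at $\lambda_q$. Comparing (B1) with (6) term by term, we see that every $(j,\tau)\in\mathcal U_q$ satisfies
$$
\tau\ge\lambda_q/N,\qquad\sum_l(\alpha^q_l-d_{lj})_+=\lambda_q,\qquad\alpha^q_l\le\tau\ \text{ whenever }\ \alpha^q_l>d_{lj}.\tag{7}
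$$
We define a graph on $\bigcup_q\mathcal U_q$ by joining distinct pairs $(j,\tau)$ and $(j',\tau')$ if $d_{jj'}<\frac94\min\{\tau,\tau'\}$.

*Step 1: an independent set of size $K$.* At $\lambda_0$, condition (B2) is impossible, and (B1) forces $x_j=x_i$. Two elements of $\mathcal U_0$ are adjacent exactly when their locations coincide. Every maximal independent set of $\mathcal U_0$ therefore has $N_0$ elements. At the other end of the grid, $\mathcal U_Q$ is a clique by (7).

Start with a maximal independent set $\mathcal I$ of $\mathcal U_0$. For $q=1,\dots,Q$, set $\mathcal U=\mathcal U_{q-1}\cup\mathcal U_q$ and extend $\mathcal I$ to a maximal independent set of $\mathcal U$. Then delete the elements of $\mathcal U\setminus\mathcal U_q$ from $\mathcal U$ and $\mathcal I$ one at a time, extending $\mathcal I$ to a maximal independent set after each deletion.

Each operation decreases $|\mathcal I|$ by at most one, while $|\mathcal I|$ passes from $N_0>K$ to at most $1$. Hence at some moment $|\mathcal I|=K$, and $\mathcal I$ is a maximal independent set of some $\mathcal U$ with $\mathcal U_q\subseteq\mathcal U\subseteq\mathcal U_{q-1}\cup\mathcal U_q$. For this $\mathcal I$ and $q$, put
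$$
\lambda=\lambda_q,\qquad\alpha=\alpha^q,\qquad\underline\alpha_i=\min\{\alpha_i^{q-1},\alpha_i^q\},\qquad b_i=\min_{(j,\tau)\in\mathcal I}d_{ij}.
$$

*Step 2: distances to the centers.* We show that $\sigma^2b_i\le\alpha_i$, by induction in increasing order of $\alpha_i$. If (B1) holds for $i$ and $j$, then $(j,\alpha_i)$ belongs to $\mathcal I$ or has a neighbor in $\mathcal I$. Hence
$$
\sqrt{b_i}\le\sqrt{\alpha_i}+\tfrac32\sqrt{\alpha_i}=\sqrt{\alpha_i}/\sigma.
$$
If (B2) holds for $i$ and $j$, then $\alpha_j<\alpha_i$, and
$$
\sqrt{b_i}\le\sqrt{b_j}+\|x_i-x_j\|\le\sqrt{\alpha_j}/\sigma+\|x_i-x_j\|=\sqrt{\alpha_i}/\sigma.
$$

*Step 3: paying for the centers.* We claim that
$$
\sigma^2b_i+\sum_{(j,\tau)\in\mathcal I}(\underline\alpha_i-d_{ij})_+\le\alpha_i\qquad\forall i\in[N].\tag{8}
$$
Let $p$ be the number of positive terms in the sum, and let $\Delta$ be the total of the corresponding values $d_{ij}$. The case $p=0$ is Step 2. For $p\ge1$, it suffices to show that $\sigma^2b_i\le\Delta-(p-1)\underline\alpha_i$, which is clear if $p=1$.

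Let $p\ge2$. By (7), each of the $p$ pairs has $\tau\ge\underline\alpha_i$. By independence, their locations are at mutual squared distances of at least $\frac94\underline\alpha_i$. The number $\Delta$ is at least the cost of these $p$ locations as one cluster, so $\Delta\ge\frac98(p-1)\underline\alpha_i$. Therefore
$$
\Delta-(p-1)\underline\alpha_i\ \ge\ \tfrac19\Delta\ \ge\ \tfrac29b_i\ \ge\ \sigma^2b_i,
$$
which proves (8).

*Step 4: comparison with $Y$.* By (7), each $(j,\tau)\in\mathcal I$ satisfies $\sum_i(\underline\alpha_i-d_{ij})_+\ge\lambda-(N+1)\varepsilon$. Summing (8) over $i$ gives
$$
\sigma^2Z(K)\le\sigma^2\sum_ib_i\le\sum_i\alpha_i-K\lambda+K(N+1)\varepsilon.
$$
By (6), the identity $\operatorname{tr}(Y)=K$ and Theorem 1, we have $\sum_i\alpha_i-K\lambda\le\frac{74}{25}v(Y)$. Since $\sigma^2=\frac4{25}$ and $\varepsilon$ was arbitrary, the first claim follows. Using Remark 1 in place of Theorem 1 gives the second. ∎

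Theorem 2 has a form that does not mention any data. Let $\mathcal C_K$ be the convex hull of the matrices $\sum_k\pi_k\pi_k^\top/(\mathbf e^\top\pi_k)$, where $\pi_1,\dots,\pi_K$ are the indicator vectors of a partition of $[N]$ into $K$ non-empty sets.

**Corollary 2.** *For every $Y\in\mathcal Y$ with $\operatorname{tr}(Y)=K$, there is $P\in\mathcal C_K$ with $\mathbb I-P\preceq\frac{37}2(\mathbb I-Y)$.*

*Proof.* Put $M_0=\mathbb I-\frac{37}2(\mathbb I-Y)$. If the claim fails, then the compact convex set $\mathcal C_K$ is strictly separated from $\{M:M\succeq M_0\}$. This yields $G\succeq0$ with $\operatorname{tr}(GP)<\operatorname{tr}(GM_0)$ for all $P\in\mathcal C_K$. Data with $X^\top X=G$ then satisfy $Z(K)>\frac{37}2v(Y)$, which contradicts Theorem 2. ∎

We next turn to the strengthened relaxations. Replacing the completely positive cone in the reformulation of [17] with the doubly non-negative cone gives the following vector program. Its variables are vectors $u_{ki}$ and $w_k$ for $k\in[K]$ and $i\in[N]$, and we abbreviate $s_{ki}=w_k-u_{ki}$.
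$$
\begin{array}{ll}
\min& v(Y)\\
\text{s.t.}& Y_{ij}=\sum_k\langle u_{ki},u_{kj}\rangle\quad\forall i,j,\qquad Y\mathbf e=\mathbf e,\qquad\sum_j\langle u_{11},u_{1j}\rangle=1,\\
&\sum_i\|u_{ki}\|^2=1\quad\forall k,\qquad\sum_i\langle u_{ki},u_{k'i}\rangle=0\quad\forall k\ne k',\\
&\langle u_{ki},s_{ki}\rangle=0\quad\forall k,i,\\
&\text{all inner products among the vectors }u_{ki},\ s_{ki},\ w_k\text{ are non-negative.}
\end{array}\tag{9}
$$
The last constraint in the first row is the symmetry-breaking constraint of [17]. We have omitted the first-order variables of [17], which can always be set to zero. The programs $\mathcal R_0$ and $\mathcal R_1$ of [17] are relaxations of (9), and (2) is a relaxation of both.

For $t\in\mathbb N$, let $R^+_t(K)$ be the optimal value of (9) after adding the cutting planes of [8, 9],
$$
\sum_{j\in\mathcal S}Y_{ij}\le Y_{ii}+\sum_{\{j,l\}\subseteq\mathcal S}Y_{jl}\qquad\forall i\in[N],\ \ \mathcal S\subseteq[N]\setminus\{i\},\ \ |\mathcal S|\le t.\tag{10}
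$$
For $|\mathcal S|\le2$, these are the pair and triangle inequalities used in [16]. The optimal values of all these semidefinite relaxations lie between $R(K)$ and $R_t^+(K)$.

**Remark 2.** In (9), and also in $\mathcal R_0$, the inequality $\langle u_{kj},s_{ki}\rangle\ge0$ reads $\langle u_{kj},u_{ki}\rangle\le\|u_{kj}\|^2$. Hence $Y_{ij}\le Y_{jj}$, and the factor $25/2$ applies. For these two programs, a constant gap also follows directly from [1, 10]. Theorem 1 is needed for (2) and $\mathcal R_1$.

## 4 Approximation Algorithm for K-means Clustering

We now show that the ratio drops to $2+\varepsilon$ when $O(K)$ clusters are allowed. We use the following result of Ahmadian et al. [1, Theorem 1.1], with the data points as candidate centers: a polynomial-time algorithm selects at most $K$ data points such that the squared distances to the nearest selected point sum to at most $6.4\,L(K)$. We follow it with greedy augmentation, a standard device in facility location and bicriteria clustering [11, 14].

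---

**Algorithm 1.** Greedy augmentation for $K$-means clustering

**Input:** Data points, the number $K$, and $\varepsilon\in(0,1]$.

1. Set $\eta=\varepsilon/7$. Compute at most $K$ centers with the algorithm of [1].
2. Repeat $\lceil2K\eta^{-2}\ln(32/\eta)\rceil$ times: let $b_i$ be the squared distance from $x_i$ to its nearest center, and add as a center a point $x_j$ that maximizes $g_j=\sum_i(b_i-d_{ij})_+$.

**Output:** The partition that assigns each point to a nearest center.

---

**Theorem 3.** *The centers from Step 1 have cost at most $32R(K)$. The output of Algorithm 1 has $O(K\varepsilon^{-2}\log(2/\varepsilon))$ clusters and cost at most $(2+\varepsilon)R(K)$.*

*Proof.* The first claim follows from Corollary 1. For the second, let $Y$ be optimal in (2), and write $R=R(K)$.

The eigenvalues of $Y$ lie in $[0,1]$, so $Y^2\preceq Y$ and $0<\sum_iY_{ij}^2\le Y_{jj}$. This limits the weight of the entries that are much larger than the diagonal. Put $E_{ij}=(Y_{ij}-\eta^{-2}Y_{jj})_+$. The inequality $(a-c)_+\le a^2/(4c)$, valid for $c>0$, gives
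$$
\sum_iE_{ij}\le\frac{\eta^2}{4Y_{jj}}\sum_iY_{ij}^2\le\frac{\eta^2}4\qquad\forall j\in[N].
$$
Consider an iteration with current cost $C=\sum_ib_i$. The triangle inequality gives $b_i\le(1+\eta)d_{ij}+(1+\eta^{-1})b_j$. Since $0\le E_{ij}\le Y_{ij}$, we obtain
$$
\sum_{i,j}E_{ij}(b_i-d_{ij})\le2\eta R+(1+\eta^{-1})\frac{\eta^2}4C\le2\eta R+\frac\eta2C.
$$
Since also $0\le Y_{ij}-E_{ij}\le\eta^{-2}Y_{jj}$,
$$
\frac K{\eta^2}\max_jg_j\ \ge\ \sum_j\frac{Y_{jj}}{\eta^2}g_j\ \ge\ \sum_{i,j}(Y_{ij}-E_{ij})(b_i-d_{ij})\ \ge\ \Big(1-\frac\eta2\Big)C-2(1+\eta)R.
$$
Put $C^\star=(2+6\eta)R$. As $(1-\eta/2)(2+6\eta)\ge2(1+\eta)$, the right-hand side is at least $(C-C^\star)/2$ whenever $C\ge C^\star$.

The iteration lowers $C$ by $\max_jg_j$, so it multiplies $(C-C^\star)_+$ by at most $1-\eta^2/(2K)$. Initially this quantity is at most $32R$, and hence it is at most $\eta R$ at the end. The final cost is at most $(2+7\eta)R=(2+\varepsilon)R$. ∎

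## 5 Worst-Case Instances

In this section we show that the factor $2$ in Theorem 3 is optimal, and that the additional clusters are necessary.

**Theorem 4.** *For all $\beta,t\in\mathbb N$ and $\gamma<2$, there is an instance with $Z(\beta K)>\gamma R_t^+(K)$.*

**Theorem 5.** *For every $\gamma<13/6$, there is an instance with $Z(K)>\gamma R(K)$.*

Both theorems rest on one construction. Its points admit a feasible matrix of very small trace and of value at most $1/2$ per point, yet every large cluster costs almost $1$ per point.

**Proposition 1.** *For every $\varepsilon\in(0,1)$ there is $m\in\mathbb N$ with the following property. For every $\mu\in(0,1)$, there are $N\ge1/\mu$ points and a matrix $Y\in\mathcal Y$ such that*

- *(a) $d_{ij}\ge1-\varepsilon$ for all $i\ne j$;*
- *(b) $\operatorname{cost}(\mathcal S)\ge(1-\varepsilon)(|\mathcal S|-m)$ for all $\mathcal S\subseteq[N]$;*
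- *(c) $v(Y)\le N/2$, $\operatorname{tr}(Y)\le\mu N$, and $Y_{ij}\le\mu$ for all $i\ne j$.*

The points form an expurgated random binary code. Fix an even integer $\ell\ge4$, and let $n\to\infty$. Let $A$ be the adjacency matrix of the graph on $\{0,1\}^n$ that joins the points at Hamming distance $\ell$. This graph has degree $B=\binom n\ell$. Sample each point independently with probability $p=n^2/B$, and let $\Xi$ be the diagonal indicator matrix of the sample. The sampled graph has degrees close to $n^2$. We first show that its negative eigenvalues are much smaller than this.

**Lemma 2.** *With probability $1-o(1)$, we have $\Xi A\Xi\succeq-o(n^2)\,\mathbb I$.*

*Proof.* Let $T=A/B$, and let $W$ be the transition matrix that flips one uniformly random coordinate. Let $\omega=1-o(1)$ be the probability that $\ell$ such flips affect distinct coordinates. Then $W^\ell=\omega T+(1-\omega)T'$ for a symmetric stochastic matrix $T'$. Since $\ell$ is even, $W^\ell\succeq0$, and so $T\succeq-o(1)\mathbb I$.

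Fix $\theta\in(0,1)$. Write $T=T_++H$, where $T_+\succeq0$ is the spectral part of $T$ with eigenvalues above $\theta$. For large $n$ we have $\|H\|\le\theta$, and moreover $T_+\preceq T^2/\theta$ and $H^2\preceq T^2$. The diagonal entries of $T^2$ equal $1/B$. It follows that the entries of $H$ are at most $h=2/(\theta B)$ in absolute value, and that its columns have squared norm at most $1/B$. The off-diagonal part $H_0$ of $H$ has the same two properties and satisfies $\|H_0\|\le2\theta$.

We bound $\Xi H_0\Xi$ by the standard decoupling method for random submatrices (see [18]). If $\Pi$ is a uniformly random coordinate projection, then $H_0=4\,\mathbb E[\Pi H_0(\mathbb I-\Pi)]$. For fixed $\Pi$, the rows and columns of this block are sampled independently of each other. Hence
$$
\mathbb E\|\Xi H_0\Xi\|\le4\,\mathbb E\|\Xi H_0\Xi'\|,
$$
where $\Xi'$ is an independent copy of $\Xi$.

The matrix Chernoff inequality [19, Theorem 5.1.1] states that independent random matrices $0\preceq M_x\preceq L\mathbb I$ of order $d$ satisfy $\mathbb E\|\sum_xM_x\|\le(e-1)\|\sum_x\mathbb EM_x\|+L\ln d$. Let $c(F)$ denote the largest column norm of a matrix $F$ of order $2^n$. Applying the inequality to the outer products of the sampled columns of a fixed $F$ gives
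$$
\mathbb E\|F\Xi\|^2\le2p\|F\|^2+n\,c(F)^2.\tag{11}
$$
Applying it to the diagonal matrices $M_x=\Xi_{xx}\operatorname{diag}\big((H_0)_{xy}^2\big)_y$ gives $\mathbb E\,c(\Xi H_0)^2\le2p/B+nh^2$. We use (11) first for $F=\Xi H_0$ with the sample $\Xi'$, and then for $F=H_0$:
$$
\mathbb E\|\Xi H_0\Xi'\|^2\le2p\Big(8p\theta^2+\frac nB\Big)+n\Big(\frac{2p}B+nh^2\Big)=p^2\Big(16\theta^2+\frac4n+\frac4{\theta^2n^2}\Big).
$$
Finally, $\Xi A\Xi\succeq B\,\Xi H\Xi\succeq-B(\|\Xi H_0\Xi\|+h)\mathbb I$. Thus
$$
\mathbb E\big(-\lambda_{\min}(\Xi A\Xi)\big)_+\le(16\theta+o(1))n^2.
$$
As $\theta$ was arbitrary, the claim follows from Markov's inequality. ∎

*Proof of Proposition 1.* Choose an even $\ell\ge4/\varepsilon$ and an integer $m\ge2/\varepsilon$, so that $(1-1/m)(1-2/\ell)\ge1-\varepsilon$.

We call a sampled point *bad* if, for $r=2$ or $r=m$, it belongs to an $r$-element subset of the sample with fewer than $(r-1)(\ell-2)$ non-constant coordinates. A given point of the cube lies in $O(n^{(r-1)(\ell-2)-1})$ subsets of the cube of this kind. The other elements of such a subset are all sampled with probability $p^{r-1}=O(n^{-(r-1)(\ell-2)})$. The expected number of bad points is therefore $O(p2^n/n)$.

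Each point of the cube has a binomial number of sampled neighbors, with mean $n^2$. This number deviates from $n^2$ by more than $n^{7/4}$ with probability at most $2\exp(-n^{3/2}/3)$, which permits a union bound over the cube. Consequently, with probability $1-o(1)$, the sample has $(1+o(1))p2^n$ points, a fraction $o(1)$ of them are bad, all degrees are $(1+o(1))n^2$, and the conclusion of Lemma 2 holds. Fix such a sample. Our data set consists of its $N$ points that are not bad, scaled by $\ell^{-1/2}$.

Property (a) is the case $r=2$. For (b), note that a non-constant coordinate contributes at least $(1-1/m)/\ell$ to the cost of an $m$-element set. Every $m$-element set $\mathcal S'$ of data points therefore satisfies
$$
\frac{\operatorname{cost}(\mathcal S')}{m-1}\ge\Big(1-\frac1m\Big)\Big(1-\frac2\ell\Big)\ge1-\varepsilon.
$$
For $|\mathcal S|\ge m$, the quotient $\operatorname{cost}(\mathcal S)/(|\mathcal S|-1)$ is half the average squared distance over the pairs in $\mathcal S$. It thus equals the average of the left-hand side over the $m$-element subsets of $\mathcal S$. This proves (b), which is trivial for $|\mathcal S|<m$.

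For (c), let $G$ be the principal submatrix of $A$ on the data points. Its smallest eigenvalue is at least $-o(n^2)$, and both its largest and its average row sum are $(1+o(1))n^2$. Set
$$
\Lambda=\max_i(G\mathbf e)_i+|\lambda_{\min}(G)|=(1+o(1))n^2,\qquad Y=\mathbb I-\frac{\operatorname{diag}(G\mathbf e)-G}\Lambda.
$$
Then $Y\in\mathcal Y$ and $\operatorname{tr}(Y)=N-\mathbf e^\top G\mathbf e/\Lambda=o(N)$. The off-diagonal entries of $Y$ are at most $1/\Lambda=o(1)$. They are supported on pairs with $d_{ij}=1$, so $v(Y)\le N/2$. Taking $n$ large completes the proof. ∎

*Proof of Theorem 4.* Fix $\varepsilon\in(0,1)$, take $m$ from Proposition 1, and put $\kappa=\varepsilon/(4m\beta)$. Apply the proposition with $\mu=\kappa/t$, and set $K=\lceil2\kappa N\rceil+1\le4\kappa N$.

Choose $\tau\in[0,1]$ such that $Y'=(1-\tau)Y+\tau\mathbb I$ has trace $K-1$. Since $\operatorname{tr}(Y)\le\kappa N$, we have $\tau\ge\kappa$. Hence $Y'$ is positive definite, and
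$$
t\,Y'_{ij}\le\kappa\le Y'_{ii}\qquad\forall i\ne j.\tag{12}
$$
Add one arbitrary point $x_0$, which serves as the first data point in (9). We construct a feasible solution of (9) whose matrix is the direct sum $1\oplus Y'$. Vectors with different indices $k$ are placed in mutually orthogonal subspaces.

For $k=1$, let $u_{10}=w_1$ be a unit vector, and let $u_{1i}=0$ for $i\in[N]$.

For $k\ge2$, let $u_{k0}=0$, and let $u_{k1},\dots,u_{kN}$ have the Gram matrix $V=Y'/(K-1)$. These $N$ vectors are linearly independent. Hence there is a vector $w_k$ with $\langle w_k,u_{ki}\rangle=V_{ii}$ for all $i$, and by adding an orthogonal component we may assume that $\|w_k\|^2\ge2$. Extend $V$ by a zero row and column for the index $0$. Then
$$
\langle u_{ki},s_{kj}\rangle=V_{ii}-V_{ij},\qquad\langle s_{ki},s_{kj}\rangle=\|w_k\|^2-V_{ii}-V_{jj}+V_{ij},\qquad\langle w_k,s_{ki}\rangle=\|w_k\|^2-V_{ii}.
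$$
All three quantities are non-negative, by (12) and $V_{ii}\le1$, and the first vanishes for $i=j$. The remaining constraints of (9) hold by construction, and (10) follows from (12).

We conclude that $R_t^+(K)\le v(Y')\le N/2$. On the other hand, adding $x_0$ cannot lower the cost of a cluster, so property (b) gives
$$
Z(\beta K)\ge(1-\varepsilon)(N-m\beta K)\ge(1-\varepsilon)^2N.
$$
The claim follows for sufficiently small $\varepsilon$. ∎

Since $R(K)\le R_t^+(K)$, Theorems 3 and 4 show that the limiting ratio is exactly $2$ for every relaxation between (2) and (9)–(10).

To go beyond $2$ with exactly $K$ clusters, we exploit the absence of the constraint $Y_{ij}\le Y_{jj}$ from (2). A point of high multiplicity can lower its contribution to the trace by absorbing a fraction of a nearby single point.

*Proof of Theorem 5.* Fix $\varepsilon\in(0,1)$, take $m$ from Proposition 1, and choose an integer $h\ge m/\varepsilon^2$. Apply the proposition with $\mu=\varepsilon/h$. We call its $N$ points *light*.

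For each $i\in[N]$, introduce two new coordinates, and let $f_{i1},f_{i2},f_{i3}$ be unit vectors at mutual angles of $120^\circ$ in their plane. Place $h$ coinciding data points at each of the $3N$ *sites* $x_i+f_{ia}$. By (a), the squared distance between two sites is at least $3-\varepsilon$. The squared distance between a site and a light point is at least $1$.

*The semidefinite solution.* Let $q_{ia}$ be the vector with entries $1$ on the $h$ points at $x_i+f_{ia}$, entry $1/6$ on the light point $x_i$, and zeros elsewhere. Define
$$
\widehat Y=\tfrac12(Y\oplus0)+\sum_{i\in[N]}\sum_{a\in[3]}\frac{q_{ia}q_{ia}^\top}{h+1/6}.
$$
This matrix is non-negative and positive semidefinite, and its rows sum to $1$. Each term of the double sum contributes $(h/6)/(h+1/6)\le1/6$ to the objective, so
$$
v(\widehat Y)\le\frac N4+\frac N2=\frac{3N}4.
$$
Each term has trace $1-\frac{5/36}{h+1/6}\le1-\frac{5(1-\varepsilon)}{36h}$. Set $K=\lceil\operatorname{tr}(\widehat Y)\rceil$. Using $\operatorname{tr}(Y)\le\mu N$ and $1\le\mu N$, we obtain
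$$
R(K)\le\frac{3N}4,\qquad3N-K\ge\frac Nh\Big(\frac5{12}-2\varepsilon\Big).\tag{13}
$$

*The optimal clustering.* Assigning points to nearest centers shows that some optimal clustering keeps coinciding points together. We claim that a cluster $\mathcal S$ consisting of $r$ sites and $l$ light points satisfies
$$
\operatorname{cost}(\mathcal S)\ge(1-\varepsilon)^2\Big(l+\frac{3h}2(r-1)\Big).\tag{14}
$$

- If $r=0$, this follows from (b), from $m\le3h/2$ and from the non-negativity of the cost.
- If $r=1$ and $l\ge m/\varepsilon$, it follows from (b). If $r=1$ and $l<m/\varepsilon\le\varepsilon h$, then the pairs between the site and the light points give $\operatorname{cost}(\mathcal S)\ge hl/(h+l)\ge(1-\varepsilon)l$.
- If $r\ge2$, then $\operatorname{cost}(\mathcal S)$ is at least the cost of its sites plus the cost of its light points. As $\varepsilon h\ge m$, this is at least
$$
\frac{(3-\varepsilon)h}2(r-1)+(1-\varepsilon)(l-m)\ \ge\ (1-\varepsilon)\Big(l+\frac{3h}2(r-1)\Big).
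$$

Summing (14) over the at most $K$ clusters and using (13), we find that
$$
Z(K)\ge(1-\varepsilon)^2\Big(N+\frac{3h}2(3N-K)\Big)\ge(1-\varepsilon)^2\Big(\frac{13}8-3\varepsilon\Big)N.
$$
As $\varepsilon\to0$, the ratio of this bound to $3N/4$ tends to $13/6$. ∎

## References

[1] S. Ahmadian, A. Norouzi-Fard, O. Svensson, and J. Ward. Better guarantees for $k$-means and Euclidean $k$-median by primal-dual algorithms. *SIAM Journal on Computing*, 2020. arXiv:1612.07925.

[2] D. Aloise, A. Deshpande, P. Hansen, and P. Popat. NP-hardness of Euclidean sum-of-squares clustering. *Machine Learning*, 75(2):245–248, 2009.

[3] A. Anand, M. Charikar, V. Cohen-Addad, R. Gao, F. Grandoni, E. Lee, A. Sharma, and E. van Wijland. Spectral dual fitting for $k$-means. arXiv:2607.14654, 2026.

[4] A. Archer, R. Rajagopalan, and D. B. Shmoys. Lagrangian relaxation for the $k$-median problem: new insights and continuity properties. *ESA*, 2003.

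[5] P. Awasthi, A. S. Bandeira, M. Charikar, R. Krishnaswamy, S. Villar, and R. Ward. Relax, no need to round: integrality of clustering formulations. *ITCS*, 2015.

[6] C. Clum, D. G. Mixon, S. Villar, and K. Xie. Sketch-and-solve approaches to $k$-means clustering by semidefinite programming. arXiv:2211.15744, 2022.

[7] V. Cohen-Addad, Karthik C. S., and E. Lee. Johnson Coverage Hypothesis: inapproximability of $k$-means and $k$-median in $\ell_p$-metrics. *SODA*, 2022.

[8] A. De Rosa and A. Khajavirad. The ratio-cut polytope and $K$-means clustering. *SIAM Journal on Optimization*, 2022. arXiv:2006.15225.

[9] A. De Rosa, A. Khajavirad, and Y. Wang. On the power of linear programming for $K$-means clustering. arXiv:2402.01061, 2024.

[10] F. Grandoni, R. Ostrovsky, Y. Rabani, L. J. Schulman, and R. Venkat. A refined approximation for Euclidean $k$-means. arXiv:2107.07358, 2021.

[11] S. Guha and S. Khuller. Greedy strikes back: improved facility location algorithms. *Journal of Algorithms*, 31(1):228–248, 1999.

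[12] K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *Journal of the ACM*, 48(2):274–296, 2001.

[13] X. Li, Y. Li, S. Ling, T. Strohmer, and K. Wei. When do birds of a feather flock together? $k$-means, proximity, and conic programming. *Mathematical Programming*, 179, 2020.

[14] K. Makarychev, Y. Makarychev, M. Sviridenko, and J. Ward. A bi-criteria approximation algorithm for $k$-means. *APPROX/RANDOM*, 2016.

[15] J. Peng and Y. Wei. Approximating $K$-means-type clustering via semidefinite programming. *SIAM Journal on Optimization*, 18(1):186–205, 2007.

[16] V. Piccialli, A. M. Sudoso, and A. Wiegele. SOS-SDP: an exact solver for minimum sum-of-squares clustering. *INFORMS Journal on Computing*, 2022. arXiv:2104.11542.

[17] M. N. Prasad and G. A. Hanasusanto. Improved conic reformulations for $K$-means clustering. *SIAM Journal on Optimization*, 28, 2018. arXiv:1706.07105.

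[18] J. A. Tropp. Norms of random submatrices and sparse approximation. *Comptes Rendus Mathématique*, 346, 2008.

[19] J. A. Tropp. An introduction to matrix concentration inequalities. *Foundations and Trends in Machine Learning*, 8(1–2):1–230, 2015.
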